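\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Lattice homology for arbitrary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Heegaard Floer homology of a rational homology sphere obtained by integral surgery on any link in $S^3$ is a lattice homology, up to short $U$-torsion. The weight function is N\'emethi's quadratic function plus a periodic, multivariable Upsilon function of the link. The error depends only on the number of components and on the bridge numbers of the connected summands. As applications, we give a formula with bounded error for the correction terms of all definite surgeries, and we show that the long towers in the Floer homology of the surgeries are concordance invariants of the link. We also find splices of knots in $S^3$ with arbitrarily negative correction terms.
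\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of a surgery on a knot can be computed from the knot Floer complex, but that complex grows exponentially under connected sums. In \cite{Krc}, Krcatovich replaces it by a smaller complex which still computes correction terms. One would like to go further, and describe the Floer homology of surgeries by something which simply adds. One would also like to do this for links, and so for general three-manifolds. Here the available tool is the surgery formula of Manolescu and Ozsv\'ath \cite{MO}, which involves the complexes of all sublinks and a system of higher homotopies between them.

For one family of links there is such a description. N\'emethi \cite{Nem}, building on \cite{OSplumb}, associates to a plumbing tree the homology of the superlevel sets of a quadratic function on a lattice. He conjectured that this \emph{lattice homology} is the Heegaard Floer homology of the boundary of the plumbing, and Zemke proved the conjecture \cite{Zlattice}. The links which occur are connected sums of Hopf links. We will show that a description of the same kind holds for every link, once a periodic term is added to the function and short $U$-torsion is disregarded.

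We work over the field $\F$ with two elements. As in \cite{Krc}, the generator of $HF^-(S^3)$ has degree zero, so that $d(Y,\s)$ is the top degree of a non-torsion element of $HF^-(Y,\s)$.

Let $L\subset S^3$ be an oriented link with $\ell$ components, and fix an integral framing whose linking matrix $\Lambda$ is nondegenerate. A spin$^c$ structure $\s$ on $S^3_\Lambda(L)$ is represented by a characteristic vector $c\in\Z^\ell$. For $v\in(2\Z)^\ell$, put
\begin{equation}\label{weight}
w(v)=\frac{(c+\Lambda v)^T\Lambda^{-1}(c+\Lambda v)-2\ell-3\operatorname{sign}\Lambda}{4}.
\end{equation}
Extend $w$ to $\R^\ell$ by multilinear interpolation on each cube of the lattice. In Section \ref{upsilon} we define a continuous, $(2\Z)^\ell$-periodic function
\[
\Upsilon_L:\R^\ell\to\R .
\]
It is a concordance invariant, it is additive under connected sums, and for a knot it is the periodic extension of the Upsilon function of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}.

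For a continuous function $f:\R^\ell\to\R$, let
\[
\HH(f)=\bigoplus_{d\in w(0)+2\Z}\ \bigoplus_{r} H^r\big(\R^\ell,\{f\le d-1\};\F\big).
\]
The summand indexed by $(d,r)$ has degree $d+\ell-r$, and $U$ is the natural map from level $d$ to level $d-2$. If $f$ is piecewise linear and tends to $-\infty$ at infinity, this summand is $H_{\ell-r}(\{f>d-1\})$ by duality. Thus $\HH(f)$ is the lattice homology of the function $f$.

\begin{definition}
Two graded $\F[U]$-modules are \emph{$n$-close} if there are homomorphisms between them in both directions, homogeneous of non-positive even degrees, whose two composites are multiplication by $U^n$.
\end{definition}

If two finitely generated modules are $n$-close, their cyclic summands can be matched so that top and bottom degrees move by at most $2n$, and only summands of length at most $2n$ are left unmatched \cite{BL}.

We will say that $L$ has \emph{bridge type at most $b$} if it is a connected sum of links, each of bridge number at most $b$. There may be one summand or arbitrarily many. Set
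\[
E(\ell,b)=2(\ell+1)(b+2\ell+1).
\]

\begin{theorem}\label{main}
Let $L$ be a link with $\ell$ components and bridge type at most $b$. For every nondegenerate framing $\Lambda$ and every spin$^c$ structure $\s$, the modules
\[
HF^-(S^3_\Lambda(L),\s)\qquad\text{and}\qquad \HH(w+\Upsilon_L)
\]
are $E(\ell,b)$-close.
\end{theorem}

The error does not depend on the framing, the linking numbers, the genus, or the number of summands. It must grow at least linearly with $b$, as we show in Section \ref{applications}. The theorem says nothing about short summands, so it does not compute the rank of $\widehat{HF}$ or decide whether a surgery is an $L$-space.

The first application is to correction terms. Exact formulas are known for surgeries on knots \cite{NW}, for many plumbings \cite{OSplumb}, and for two-component $L$-space links with linking number zero \cite{GLM}. The following holds for every link.

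\begin{theorem}\label{dthm}
In the setting of Theorem \ref{main}, if $\Lambda$ is negative definite, then
\[
\big|\,d(S^3_\Lambda(L),\s)-\max(w+\Upsilon_L)\,\big|\le 2E(\ell,b)+1 .
\]
If $\Lambda$ is positive definite, the same holds with $\ell+\min(w+\Upsilon_L)$ in place of the maximum.
\end{theorem}

Surgeries on concordant links have the same correction terms, but their reduced Floer homologies can be very different. Our second application confines the difference to short summands.

\begin{theorem}\label{concthm}
Let $L$ and $L'$ be smoothly concordant links with $\ell$ components and bridge type at most $b$. For every nondegenerate $\Lambda$ and every $\s$, the modules $HF^-(S^3_\Lambda(L),\s)$ and $HF^-(S^3_\Lambda(L'),\s)$ are $2E(\ell,b)$-close. In particular, if $L$ is slice, then $U^{2E(\ell,b)}$ annihilates the reduced Floer homology of all these surgeries.
\end{theorem}

Additivity makes Theorem \ref{main} explicit for the boundary of any plumbing of knot traces along a tree, since only the Upsilon functions of the knots are needed. The simplest indefinite case is the splice $Y(K_1,K_2)$, in which two knot exteriors are glued so as to exchange meridians and longitudes.

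\begin{corollary}\label{splice}
There is a universal constant $C$ with the following property. If $K_1$ and $K_2$ are knots of bridge type at most $b$ with $\Upsilon_{K_1}\le0$ and $\Upsilon_{K_2}\le 0$, then
\[
\big|\,d(Y(K_1,K_2))-\max\{\min\Upsilon_{K_1},\ \min\Upsilon_{K_2}\}\,\big|\le Cb .
\]
\end{corollary}

Finally, every closed oriented three-manifold is a surgery on the closure of a pure braid. A single function governs the surgeries on all the powers of such a braid.

\begin{corollary}\label{braids}
For each pure braid $\beta$ on $\ell$ strands there is a continuous periodic function $\overline\Upsilon_\beta$ with the following property. For all $n\ge1$, all nondegenerate framings $\Lambda$ of the closure of $\beta^n$, and all $\s$, the module $HF^-(S^3_\Lambda(\widehat{\beta^n}),\s)$ is $(E(\ell,\ell)+6\ell)$-close to $\HH(w+n\overline\Upsilon_\beta)$.
\end{corollary}

The closest earlier link between $\Upsilon$ and surgeries is due to Borodzik and Hedden \cite{BH}. They show that for a sum of $L$-space knots, $\Upsilon$ is a Legendre transform of the correction terms of large surgeries. Upsilon functions of links appear in \cite{OSS,Cav}, and a version with several parameters, for spatial graphs, appears in \cite{Ali}.

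Several ideas in the proof are borrowed. We use Livingston's description of $\Upsilon$ by half-planes \cite{Liv}. The error is measured by a multivariable form of the torsion function of Allen and Livingston \cite{AL}. We bound it by the bridge number following Juh\'asz, Miller and Zemke \cite{JMZ}, using Sarkar's description of band moves on grids \cite{Sar}. Trading a monomial for a polyhedral set is a familiar device in toric geometry; see \cite{FLTZ}. What we add is a subdivision of the link surgery complex into pieces which are each nearly a single tower, and a comparison with $\HH$ which requires no knowledge of the higher homotopies.

\medskip
\noindent{\bf Organization.} Section \ref{prelim} contains the algebra, including the comparison with $\HH(f)$. In Section \ref{upsilon} we define $\Upsilon_L$, and in Subsection \ref{sums} we bound the torsion which accompanies it. In Section \ref{subdivide} we subdivide the surgery complex and prove Theorem \ref{main}. Section \ref{applications} contains the applications and two examples.

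\section{Algebraic preliminaries}\label{prelim}

For a graded $\F[U]$-module $B$, let $d(B)$ be the top degree of a homogeneous non-torsion element. We say that $U^n$ \emph{kills} a complex if it annihilates its homology.

\begin{lemma}\label{close}
\begin{enumerate}
\item If $B,B'$ are $m$-close and $B',B''$ are $n$-close, then $B,B''$ are $(m+n)$-close. Modules which are $n$-close are also $(n+1)$-close.
\item If $B,B'$ are $n$-close and $d(B)$ is finite, then $|d(B)-d(B')|\le 2n$.
\item If $U^n$ kills the cone of a degree zero chain map, then the homologies of its source and target are $2n$-close.
\item If $|f-f'|\le 2k$ for an integer $k$, then $\HH(f)$ and $\HH(f')$ are $2k$-close.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof]
For (1), compose the maps, or multiply one of them by $U$. For (2), both maps preserve non-torsion elements and have degree at least $-2n$. In (3), $U^n$ annihilates the kernel and cokernel of the induced map $\phi$. Given $y$, choose $x$ with $\phi(x)=U^ny$, and put $\psi(y)=U^nx$. This is well defined, and both composites are $U^{2n}$. For (4), use the inclusions of sublevel sets.
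\end{proof}

A \emph{weighted complex} is a finite dimensional $\Z/2$-graded complex $C$ over $\F$, with nonzero homology, together with a homogeneous basis and a real function $g$ on the basis. We require that whenever $y$ appears in $\partial x$, the \emph{length} $g(y)-g(x)+1$ of this arrow is non-negative. The weight $g$ of a sum of basis elements is the least weight of its terms. We define two numbers:
\begin{itemize}
\item $\upsilon(C)$ is the greatest weight of a cycle which is not a boundary;
\item $\lambda(C)$ is the least $\lambda\ge0$ such that each nonzero boundary $y$ is $\partial x$ for some $x$ with $g(x)\ge g(y)+1-\lambda$.
\end{itemize}
Both are unchanged by a \emph{weighted homotopy equivalence}, that is, one whose maps do not decrease $g$ and whose homotopies raise $g$ by at least $1$.

\begin{lemma}\label{weighted}
\begin{enumerate}
\item After a change of basis preserving $g$, the complex $C$ is a direct sum of isolated generators and single arrows. Then $\upsilon(C)$ is the greatest weight of an isolated generator, and $\lambda(C)$ is the greatest length of an arrow (or zero, if there is none).
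\item $\upsilon(C\otimes C')=\upsilon(C)+\upsilon(C')$ and $\lambda(C\otimes C')=\max\{\lambda(C),\lambda(C')\}$.
\item If $g'$ is another weight function on the same based complex and $a\le g'-g\le a'$, then $a\le\upsilon'-\upsilon\le a'$ and $|\lambda'-\lambda|\le a'-a$.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof]
Choose a shortest arrow $x\to y$. Replace $y$ by $\partial x$, and add $x$ to every other generator with an arrow to $y$. These changes preserve $g$ because the arrow is shortest, and they split it off as a summand. Induction gives (1). The tensor product of two arrows splits into two arrows of the smaller length, and each factor has an isolated generator. This gives (2). Part (3) is immediate from the definitions.
\end{proof}

Now fix a locally finite triangulation of $\R^\ell$. A \emph{diagram} $S$ assigns to each simplex $\Delta$ a graded complex $S(\Delta)$ of $\F[U]$-modules. It also assigns, functorially, a \emph{restriction} chain map $S(\Delta)\to S(\Delta')$ whenever $\Delta$ is a face of $\Delta'$. Its total complex $\Gamma(S)$ is given by
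\[
\Gamma(S)_d=\prod_\Delta S(\Delta)_{d+\dim\Delta},
\]
with differential the sum of the internal differential and the simplicial coboundary. Filtering by $\dim\Delta$, which takes $\ell+1$ values, gives the following.

\begin{lemma}\label{global}
Let $S\to S'$ be a map of diagrams. If $U^n$ kills its cone at every simplex, then $U^{(\ell+1)n}$ kills the cone of $\Gamma(S)\to\Gamma(S')$. \qed
\end{lemma}

The next proposition says that a diagram which is locally close to a single tower is globally close to a lattice complex.

\begin{prop}\label{compare}
Let $S\subset S^\infty$ be diagrams graded by $w(0)+\Z$, and let $N\ge1$ be an integer. Let $f$ be a continuous function such that $\{f\le r\}$ is a subcomplex for every $r\in w(0)+\Z$. Suppose that:
\begin{enumerate}
\item[(i)] $U$ is invertible on $S^\infty$, and the restriction maps of $S^\infty$ are quasi-isomorphisms. Each $H_*(S^\infty(\Delta))$ is $\F[U,U^{-1}]$, supported in degrees $w(0)+\ell+2\Z$.
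\item[(ii)] The kernel of $H_*(S(\Delta))\to H_*(S^\infty(\Delta))$ is annihilated by $U^{N-1}$. For $t$ in the interior of $\Delta$, the image has top degree in $[f(t)+\ell,\ f(t)+\ell+2N)$.
\end{enumerate}
Then $H_*(\Gamma(S))$ and $\HH(f)$ are $2(\ell+1)(2N+1)$-close.
\end{prop}

In our application, $S^\infty$ will have one further property, which we include in the hypotheses:
\begin{enumerate}
\item[(iii)] There are cycles $z_\Delta\in S^\infty(\Delta)$ of a common degree, compatible with restriction, which generate the homology.
\end{enumerate}

\begin{proof}[\sc Proof]
For $t$ in the interior of $\Delta$, let $D=D(\Delta)$ be the element of $w(0)+\Z$ with
\[
f(t)+\ell\le D<f(t)+\ell+1 .
\]
It does not depend on $t$. It does not decrease when we pass from a face to a larger simplex, because the sets $\{f>r\}$ are open. We may therefore define three more diagrams:
\begin{itemize}
\item $Q(\Delta)$ is the part of $S^\infty(\Delta)$ in degrees at most $D$;
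\item $P(\Delta)=S(\Delta)\cap Q(\Delta)$;
\item $Z(\Delta)$ is the span of those $U^kz_\Delta$, $k\in\Z$, of degree at most $D$.
\end{itemize}
There are inclusions
\[
Z\longrightarrow Q\longleftarrow P\longrightarrow S .
\]
The multiple of $z_\Delta$ of degree $d+\ell$ lies in $Z(\Delta)$ exactly when $f>d-1$ on the interior of $\Delta$. So $\Gamma(Z)$ is the sum over $d$ of the cochain complexes of the pairs $(\R^\ell,\{f\le d-1\})$, and $H_*(\Gamma(Z))=\HH(f)$.

We examine the three inclusions at one simplex, which we omit from the notation. Note that truncation does not change homology below degree $D$, and that $H_D$ of a truncation is its group of cycles.

The map $H_*(Z)\to H_*(Q)$ is an isomorphism below degree $D$ and is injective in degree $D$. The homology of its cone lies in a single degree, so $U$ kills the cone.

The map $H_*(P)\to H_*(Q)$ is injective in degree $D$. Below degree $D$ it agrees with the map in (ii), whose image has top degree at least $D$. So there it is onto, with kernel annihilated by $U^{N-1}$. Its cokernel lies in degree $D$ and is annihilated by $U$. Thus $U^N$ kills the cone.

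Finally, $S/P$ is supported in degrees greater than $D$. A class of degree $D+1$ is annihilated by $U$. A class of larger degree comes from a homogeneous $y\in H_*(S)$. By (ii), either $U^{N-1}y=0$, or $U^Ny$ has degree less than $D$. Thus $U^N$ kills $S/P$.

By Lemma \ref{global}, the three cones of total complexes are killed by $U^{\ell+1}$, $U^{(\ell+1)N}$ and $U^{(\ell+1)N}$. Parts (1) and (3) of Lemma \ref{close} finish the proof.
\end{proof}

\section{The Upsilon function of a link}\label{upsilon}

Choose an admissible Heegaard diagram for $L=L_1\cup\dots\cup L_\ell$ with one pair of basepoints $w_i,z_i$ on each component. The link Floer complex \cite{OSlink} is a finitely generated free complex over $R=\F[U_1,\dots,U_\ell]$. Each generator $x$ has a Maslov grading $\gr(x)$ and Alexander gradings $A_i(x)$. The variable $U_i$ records the multiplicity at $w_i$. It lowers $\gr$ by $2$ and $A_i$ by $1$, and each $A_i$ defines a filtration. We use the following standard facts; see \cite{OSlink,MOS,Zquasi,Zfunct}.

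\begin{enumerate}
\item[(F1)] The homology is $\F[U]$, generated in degree zero. Multiplication by $U_i$ is homotopic to multiplication by $U_j$, by an $R$-linear filtered homotopy.
\item[(F2)] The complex of a connected sum is the tensor product of the complexes of the summands, over the variable of the shared component.
\item[(F3)] Suppose all variables are identified. Then adding a free basepoint to a diagram, or a further pair of basepoints on $L_i$, replaces the filtered homotopy type by two copies of itself. In the second copy $\gr$ is lowered by $1$. In the case of a pair, $A_i$ is also lowered by $1$.
\end{enumerate}

Let $\overline C(L)$ be the $\Z/2$-graded complex obtained by setting every $U_i=1$. For $t\in[0,2]^\ell$, put
\[
g_t(x)=\gr(x)-\sum_i t_iA_i(x).
\]
A holomorphic disk $\phi$ from $x$ to $y$ contributing to the differential satisfies
\begin{equation}\label{length}
g_t(y)-g_t(x)+1=\sum_i\big((2-t_i)\,n_{w_i}(\phi)+t_i\,n_{z_i}(\phi)\big)\ge0 .
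\end{equation}
So $(\overline C(L),g_t)$ is a weighted complex, and its weighted homotopy type is an invariant of $L$. Write $\upsilon_L(t)$ and $\lambda_L(t)$ for its two invariants. The function $\upsilon_L$ is a maximum of minima of finitely many affine functions, so it is continuous and piecewise linear.

\begin{definition}
On $[0,2]^\ell$, the function $\Upsilon_L$ is $\upsilon_L$ minus the multilinear function which agrees with $\upsilon_L$ at the vertices of the cube.
\end{definition}

Changing $\upsilon_L$ by an affine function does not change $\Upsilon_L$. For a knot, $\upsilon_K$ is the function of \cite{OSS}. It vanishes at $0$ and $2$, so it equals $\Upsilon_K$.

On the face $t_i=0$, equation \eqref{length} gives weight $2$ to $w_i$ and ignores $z_i$. On the face $t_i=2$ it does the opposite. In both cases $g_t$ is, up to an affine function of $t$, the weight function of a diagram for $L-L_i$ with one free basepoint. By (F3), $\Upsilon_L$ restricts to $\Upsilon_{L-L_i}$ on both faces. It therefore extends to a continuous $(2\Z)^\ell$-periodic function on $\R^\ell$.

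\begin{prop}\label{concinv}
$\Upsilon_L$ is a concordance invariant.
\end{prop}

\begin{proof}[\sc Proof]
By \cite{Zfunct,Zgrad}, a concordance induces an $R$-linear chain map of link Floer complexes which preserves $\gr$, is filtered for each $A_i$, and is an unfiltered homotopy equivalence. The induced map on $\overline C$ is a quasi-isomorphism which does not decrease $g_t$. Hence $\upsilon_L\le\upsilon_{L'}$. Reversing the concordance gives equality.
\end{proof}

\subsection{Sums and bands}\label{sums}

By (F2) and Lemma \ref{weighted},
\begin{equation}\label{additive}
\Upsilon_{L\#L'}=\Upsilon_L+\Upsilon_{L'},\qquad \lambda_{L\#L'}=\max\{\lambda_L,\lambda_{L'}\},
\end{equation}
and $\upsilon$ is additive as well. Here the two components being summed share a variable.

It will be useful to let several components share a variable. We call the index of the variable the \emph{color} of the component.

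\begin{lemma}\label{band}
Suppose that $J'$ is obtained from a colored link $J$ by an oriented band move between strands of the same color. Then $|\lambda_J-\lambda_{J'}|\le1$, and $\upsilon_J-\upsilon_{J'}$ is within $3$ of an affine function.
\end{lemma}

\begin{proof}[\sc Proof]
Let $i$ be the color of the band. As in \cite{Sar}, the two links have grid diagrams which differ only in a $2\times2$ block, where two $X$ markings move from one diagonal to the other. With all variables set to $1$, the two grid complexes are equal, since each counts all empty rectangles.

Let $o$ be the center of the block, and let $\chi(x)$ be $1$ if $o\in x$ and $0$ otherwise. For a rectangle from $x$ to $y$, the total multiplicities on the two diagonals of the block differ by $\pm(\chi(x)-\chi(y))$, with a fixed sign. Any two generators are joined by a chain of rectangles. It follows that
\[
g'_t(x)-g_t(x)=a(t)\pm t_i\,\chi(x)
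\]
for an affine function $a$. By (F3), a grid complex has the same $\lambda$ as its link. So Lemma \ref{weighted}(3) gives $|\lambda_J-\lambda_{J'}|\le t_i$. Using $O$ markings in place of $X$ markings gives the bound $2-t_i$, and one of these two bounds is at most $1$.

Similarly, the values of $\upsilon$ for the two grids differ from each other by $a(t)$, up to an error of at most $2$. By (F3), each additional pair of basepoints of color $j$ adds $\max\{0,t_j-1\}$ to $\upsilon$. The band changes the number of components of color $i$ by one, and hence the number of additional pairs by one. This contributes a further error of at most $1$.
\end{proof}

\begin{prop}\label{bridge}
If $L$ has bridge type at most $b$, then $\lambda_L(t)\le b-1$ for all $t$.
\end{prop}

\begin{proof}[\sc Proof]
By \eqref{additive}, we may assume that $L$ is a union of two trivial $b$-string tangles. Place its reversed mirror image $-L$ above it by a reflection, with the same colors. Join each upper arc of $L$ to its reflection by a band. The first band produces $L\#-L$. The remaining $b-1$ bands produce the double of the lower tangle, which is an unlink. For the standard diagram of an unlink, the differential of $\overline C$ vanishes, so $\lambda=0$. By \eqref{additive} and Lemma \ref{band}, we get $\lambda_L\le\lambda_{L\#-L}\le b-1$.
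\end{proof}

\section{Subdividing the surgery complex}\label{subdivide}

We begin by recalling the link surgery formula, indexed in a way which suits our purpose. Fix $L$, $\Lambda$ and $c$ as in the introduction. Divide $\R^\ell$ into cubes with vertices in $(2\Z)^\ell$. The closed cells are
\[
\sigma(M,n)=\{\,2n+t\ :\ t\in[0,2]^\ell,\ t_i=0\text{ for }i\in M\,\},
\]
where $M\subset\{1,\dots,\ell\}$ and $n\in\Z^\ell$. We use $t$ as a coordinate on the cell.

Choose a basic system of Heegaard diagrams for $L$ in the sense of \cite{MO}. For each $M$, it provides a diagram for the sublink $\bigcup_{i\notin M}L_i$, in which the $w_i$ with $i\in M$ remain as free basepoints. For $\sigma=\sigma(M,n)$, let $C^\infty_\sigma$ be the complex of this diagram, with all the $U_i$ inverted. For $i\notin M$, put
\[
s_i^\sigma=\frac12\Big((c+2\Lambda n)_i+\sum_{j\notin M}\Lambda_{ij}\Big).
\]
Each monomial $U^kx=U_1^{k_1}\cdots U_\ell^{k_\ell}x$ has integer coordinates
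\[
p_i=-k_i\quad(\text{all }i),\qquad q_i=A_i(x)-k_i-s^\sigma_i\quad(i\notin M),
\]
and the differential increases none of them. Let $\A_\sigma\subset C^\infty_\sigma$ be the subcomplex on which all these coordinates are at most zero. In \cite{MO}, its completion is written $\A^-(\mathcal H^{L-M},\psi^M(\mathbf s))$.

If $\rho$ is a face of $\sigma$, let $B_{\sigma,\rho}\subset C_\sigma^\infty$ be the subcomplex given by $p_i\le0$ for each $i$ with $t_i\equiv0$ on $\rho$, and $q_i\le0$ for each $i$ with $t_i\equiv2$ on $\rho$.

\begin{theorem}[Manolescu--Ozsv\'ath \cite{MO}]\label{MOthm}
There are $R$-linear maps $\Phi_{\sigma,\rho}:\A_\sigma\to\A_\rho$, one for each proper face $\rho$ of each cell $\sigma$, and there are shifts of the Maslov gradings of the $\A_\sigma$, with the following properties.
\begin{enumerate}
\item The maps $\Phi_{\sigma,\rho}$ and the internal differentials sum to a differential of degree $-1$ on $\CC=\prod_\sigma\A_\sigma$, where the product is taken in each degree. With $U=U_1$, its homology is $HF^-(S^3_\Lambda(L),\s)$.
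\item After the variables are inverted, $\Phi_{\sigma,\rho}$ sends $B_{\sigma,\rho}$ to $B_{\rho,\rho}$. It is filtered with respect to $p_j$ and $q_j$ for every direction $j$ along $\rho$.
\item If $\rho$ has codimension one in $\sigma$, the map in {\rm(2)} is a homotopy equivalence, filtered in the same sense.
\item For a vertex $v$, the generator of $H_*(\A_v)\cong\F[U]$ has degree $w(v)$.
\end{enumerate}
\end{theorem}

Part (1) is the main theorem of \cite{MO}, read one degree at a time; their completed complex is the product of the graded pieces of $\CC$. Parts (2) and (3) describe the construction of the maps. Indeed, $B_{\sigma,\rho}$ is the complex of the diagram in which one basepoint has been deleted from each component that is being forgotten. The map $\Phi_{\sigma,\rho}$ is the inclusion into this complex, followed by a count of holomorphic polygons. In codimension one, that count is the equivalence induced by a sequence of Heegaard moves.

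Up to an overall constant, (4) follows from the rest. Let $\sigma$ be the edge from $v$ to $v+2e_i$. The subcomplexes $B_{\sigma,v}$ and $B_{\sigma,v+2e_i}$ have homology generated in Maslov degrees $0$ and $2s_i^\sigma$, and
\[
2s_i^\sigma=(c+\Lambda v)_i+\Lambda_{ii}=w(v+2e_i)-w(v).
\]
That the constant in \eqref{weight} gives the absolute grading is Zemke's grading formula for the link surgery complex \cite{Zgeneral}.

We now interpolate between the conditions $p_i\le0$ and $q_i\le0$. For a point $t$ of $\sigma=\sigma(M,n)$, let $\A_\sigma(t)\subset C^\infty_\sigma$ be the subcomplex spanned by the monomials with $p_i\le0$ for $i\in M$, and
\begin{equation}\label{halfplane}
\Big(1-\frac{t_i}2\Big)p_i+\frac{t_i}2\,q_i<1\qquad\text{for }i\notin M .
\end{equation}
At $t_i=0$ this says $p_i\le0$, and at $t_i=2$ it says $q_i\le0$. By (2) and (3) of Theorem \ref{MOthm}, if $t\in\rho$, then $\Phi_{\sigma,\rho}$ sends $\A_\sigma(t)$ to $\A_\rho(t)$. It is a homotopy equivalence between them when $\rho$ has codimension one.

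From now on, suppose that $L$ has bridge type at most $b$, and put
\[
f=w+\Upsilon_L,\qquad N=\lfloor b/2\rfloor+\ell .
\]

\begin{lemma}\label{local}
Let $\sigma$ be an $\ell$-dimensional cube. Then $f$ is piecewise linear on $\sigma$, and $H_*(C_\sigma^\infty)\cong\F[U,U^{-1}]$ is supported in degrees $w(0)+\ell+2\Z$. For $t\in\sigma$, the kernel of
\[
H_*(\A_\sigma(t))\to H_*(C^\infty_\sigma)
\]
is annihilated by $U^{N-1}$, and the image has top degree in $[f(t)+\ell,\ f(t)+3\ell)$.
\end{lemma}

\begin{proof}[\sc Proof]
Write $s=s^\sigma$, and let $\nu$ be the grading shift of $\A_\sigma$. The complex $\A_\sigma(t)$ is free over $R$ on the monomials $U^kx$ with
\[
k_i=\Big\lfloor \frac{t_i}{2}\big(A_i(x)-s_i\big)\Big\rfloor .
\]
The degree $g'(x)$ of this monomial satisfies
\begin{equation}\label{round}
0\le g'(x)-\big(g_t(x)+s\cdot t+\nu\big)<2\ell ,
\end{equation}
with equality on the left if $t$ is a vertex.

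By (F1), each $U_i-U_1$ is null-homotopic on $\A_\sigma(t)$. So the map in the statement is localization at $U$, and its kernel is the torsion submodule. Moreover, the quotient $\A_\sigma(t)/(U_1=\dots=U_\ell)$ is quasi-isomorphic to an iterated cone of $\ell-1$ null-homotopic maps. As an $\F[U]$-module, its homology is therefore
\[
H_*(\A_\sigma(t))\otimes\big(\F_{(0)}\oplus\F_{(-1)}\big)^{\otimes(\ell-1)} .
\]
This has the same torsion order and the same top non-torsion degree as $H_*(\A_\sigma(t))$.

The quotient is a graded free complex over $\F[U]$. Setting $U=1$ in it gives the weighted complex $(\overline C(L),g')$. In the splitting of Lemma \ref{weighted}, an isolated generator gives a free summand of the homology, and an arrow of length $2j$ gives a summand $\F[U]/U^j$. By \eqref{round}, Lemma \ref{weighted}(3) and Proposition \ref{bridge}, we have $2j<b-1+2\ell$, so $j\le N-1$. In the same way, the top non-torsion degree lies in $[F(t),F(t)+2\ell)$, where
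\[
F(t)=\upsilon_L(t)+s\cdot t+\nu .
\]
At a vertex it equals $F(t)$.

It remains to identify $F$. For a vertex $v$ of $\sigma$, the complex $\A_\sigma(v)$ is equivalent to $\A_v$ by a composite of $\ell$ maps of codimension one, each of degree $-1$. Hence $F(v)=w(v)+\ell$. The function $F-\Upsilon_L$ is multilinear on $\sigma$ and agrees with $w+\ell$ at the vertices, so $F=f+\ell$. In particular $f$ is piecewise linear. The statement about $C_\sigma^\infty$ follows from (F1), since all the $w(v)$ lie in $w(0)+2\Z$.
\end{proof}

Choose a locally finite triangulation of $\R^\ell$ in which the following sets are subcomplexes:
\begin{itemize}
\item the cells $\sigma$;
\item the sets $\{f\le r\}$, for $r\in w(0)+\Z$;
\item for each $\sigma$, each $i$ and each monomial, the part of $\sigma$ where \eqref{halfplane} fails.
\end{itemize}
Such a triangulation exists because only finitely many distinct polyhedra occur in each cube. For a simplex $\Delta\subset\sigma$, the complex $\A_\sigma(t)$ is the same for all $t$ in the interior of $\Delta$. We call it $\A_\sigma(\Delta)$, and define
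\[
S(\Delta)=\bigoplus_{\sigma\supset\Delta}\A_\sigma(\Delta),\qquad
S^\infty(\Delta)=\bigoplus_{\sigma\supset\Delta}C^\infty_\sigma .
\]
The differential consists of the internal differentials and those $\Phi_{\sigma,\rho}$ with $\rho\supset\Delta$. It squares to zero, because any cell containing one of these cells is again one of them. Thus $S^\infty(\Delta)$ is a quotient complex of $\CC^\infty=\prod_\sigma C^\infty_\sigma$.

If $\Delta$ is a face of $\Delta'\subset\sigma$, then $\A_\sigma(\Delta)\subset\A_\sigma(\Delta')$, since \eqref{halfplane} is an open condition. Projection onto the cells containing $\Delta'$ therefore makes $S\subset S^\infty$ into diagrams.

\begin{lemma}\label{sections}
The maps $\CC\to\Gamma(S)$ and $\CC^\infty\to\Gamma(S^\infty)$, which send an element to its projections at the vertices of the triangulation, are quasi-isomorphisms.
\end{lemma}

\begin{proof}[\sc Proof]
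These are chain maps, since the projections of an element are compatible with restriction. Filter by the dimension of $\sigma$. The filtration is finite, so it suffices to show, for each $\sigma$, that
\[
0\to\A_\sigma\to\bigoplus_{\substack{\Delta\subset\sigma\\ \dim\Delta=0}}\A_\sigma(\Delta)\to\bigoplus_{\substack{\Delta\subset\sigma\\ \dim\Delta=1}}\A_\sigma(\Delta)\to\cdots
\]
is exact. This sequence is a direct sum over monomials. Fix a monomial with $p_i\le0$ for $i\in M$. The set of $t\in\sigma$ for which it lies in $\A_\sigma(t)$ is a product $J=\prod_{i\notin M}J_i$. Each $J_i$ is empty, or all of $[0,2]$, or a half-open interval containing one end of $[0,2]$.

After the first term, the summand for this monomial is the cochain complex of $(\sigma,\sigma-J)$, which computes the compactly supported cohomology of $J$. That cohomology vanishes unless every $J_i$ is $[0,2]$, in which case it is $\F$ in degree zero. The latter case occurs exactly when the monomial lies in $\A_\sigma$. So the sequence is exact. For $\CC^\infty$ the argument is the same, with $J=\sigma$ always.
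\end{proof}

\begin{lemma}\label{stalks}
If $\sigma$ is an $\ell$-dimensional cube containing $\Delta$, the projections $S(\Delta)\to\A_\sigma(\Delta)$ and $S^\infty(\Delta)\to C_\sigma^\infty$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}[\sc Proof]
Suppose the smallest cell containing $\Delta$ has codimension $m$. The cells containing $\Delta$ are indexed by $\{-,0,+\}^m$, and one passes to a face by changing signs to $0$. Label them so that $\sigma$ is $(+,\dots,+)$.

The cells whose first entry is $-$ or $0$ span a subcomplex. Filter it by the number of zeros among the other entries. The graded pieces are sums of cones of maps $\Phi$ of codimension one, and these are acyclic. We may therefore pass to the quotient in which the first entry is $+$. Repeating this for each entry leaves only $\sigma$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{main}]
We check conditions (i)--(iii) for Proposition \ref{compare}. If $\Delta$ is a face of $\Delta'$, then $S^\infty(\Delta)$ and $S^\infty(\Delta')$ project to $C^\infty_\sigma$ for a common cube $\sigma$. By Lemma \ref{stalks}, the restriction between them is a quasi-isomorphism. The rest of (i), and also (ii), follow from Lemmas \ref{local} and \ref{stalks}, since $N\ge\ell$.

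For (iii), note that in each degree the groups $H_d(S^\infty(\Delta))$ form a local system on the contractible space $\R^\ell$. So the spectral sequence of the filtration by $\dim\Delta$ collapses, and $H_d(\Gamma(S^\infty))\to H_d(S^\infty(\Delta))$ is an isomorphism for each vertex $\Delta$. By Lemma \ref{sections}, there is a homogeneous cycle $z\in\CC^\infty$ whose projection to each $S^\infty(\Delta)$ generates the homology. These projections are the cycles $z_\Delta$.

By Theorem \ref{MOthm} and Lemma \ref{sections}, $H_*(\Gamma(S))$ is $HF^-(S^3_\Lambda(L),\s)$. Proposition \ref{compare} shows that it is $2(\ell+1)(2N+1)$-close to $\HH(f)$, and $2N+1\le b+2\ell+1$.
\end{proof}

\section{Applications to surgeries}\label{applications}

By Theorem \ref{main} and Lemma \ref{close}(2),
\begin{equation}\label{dclose}
\big|\,d(S^3_\Lambda(L),\s)-d(\HH(f))\,\big|\le2E(\ell,b),\qquad f=w+\Upsilon_L .
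\end{equation}
The function $f$ differs from the quadratic polynomial in \eqref{weight} by a bounded function. This lets us identify the non-torsion classes in $\HH(f)$.

\begin{proof}[\sc Proof of Theorem \ref{dthm}]
If $\Lambda$ is negative definite, the sets $\{f>d-1\}$ are bounded, and they exhaust $\R^\ell$ as $d\to-\infty$. So non-torsion classes occur only in the summands $H_0(\{f>d-1\})$, which have degree $d$. They occur exactly when $d-1<\max f$. Thus $d(\HH(f))$ is within $1$ of $\max f$.

If $\Lambda$ is positive definite, the set $\{f\le d-1\}$ is empty for $d\ll0$. So non-torsion classes occur only in $H^0(\R^\ell,\{f\le d-1\})$, which has degree $d+\ell$. They occur exactly when $d-1<\min f$. In both cases \eqref{dclose} gives the result.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{concthm}]
Concordant links have the same linking numbers, and the same Upsilon function by Proposition \ref{concinv}. So both Floer homologies are $E(\ell,b)$-close to the same module $\HH(f)$.

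If $L$ is slice, take $L'$ to be the unlink. It is the unknot or a connected sum of two-component unlinks, so its bridge type is at most $b$. Its surgeries have $HF^-\cong\F[U]$ in each spin$^c$ structure. If a module is $n$-close to $\F[U]$, then $U^n$ annihilates its torsion.
\end{proof}

Next, let $G$ be a tree, and let $H_G$ be the corresponding connected sum of Hopf links. Tie a knot $K_i$ into the $i$th component. Surgeries on the resulting link $L$ are the boundaries of plumbings of traces of the $K_i$. By \eqref{additive},
\begin{equation}\label{plumbing}
\Upsilon_L(t)=\Upsilon_{H_G}(t)+\sum_i\Upsilon_{K_i}(t_i),
\end{equation}
and the first term is bounded by a universal multiple of $\ell$. So the Upsilon functions of the knots determine the Floer homology of these manifolds, up to an error depending only on $\ell$ and $b$.

\begin{proof}[\sc Proof of Corollary \ref{splice}]
The splice is the case of a single edge, with both framings zero. Take $c=0$, so that $w=t_1t_2/2-1$. By \eqref{plumbing} and Lemma \ref{close}(4), at the cost of a universal constant we may replace $f$ by
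\[
h(t)=\tfrac12t_1t_2+\Upsilon_{K_1}(t_1)+\Upsilon_{K_2}(t_2).
\]
For $r\gg0$, the set $\{t_1t_2\le-r\}$ has two contractible components, one in the second quadrant and one in the fourth. These sets are cofinal with the sublevel sets of $h$. So a non-torsion class of $\HH(h)$ lies in a summand
\[
H^1(\R^2,\{h\le d-1\})=\widetilde H^0(\{h\le d-1\}),
\]
and such a class exists exactly when the two far components are not joined in $\{h\le d-1\}$. Up to a universal constant, $d(\HH(h))$ is therefore the least level at which a path joins them.

Let $m_i=\min\Upsilon_{K_i}$ and $m=\max\{m_1,m_2\}$. Any such path meets both coordinate axes. On one axis $h\ge m_1$, and on the other $h\ge m_2$. So the level is at least $m$.

Conversely, the periodic function $\Upsilon_{K_i}$ is even, so it takes the value $m_i$ at $\pm a_i$ for some $a_i\in(0,1]$. Travel along the line $t_2=a_2$ from $t_1=-\infty$ to $t_1=-a_1$. Then move vertically to $t_2=-a_2$, and then horizontally to $t_1=+\infty$. Along this path $t_1t_2\le1$, one of the two Upsilon terms is at its minimum, and the other is non-positive. So the level is at most $m+\frac12$. Now apply \eqref{dclose}, noting that the link has bridge type at most $\max\{b,2\}$.
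\end{proof}

\begin{proof}[\sc Proof of Corollary \ref{braids}]
Let $\alpha$ and $\beta$ be pure braids, with strands colored in order. The closure of $\alpha\beta$ is obtained from a connected sum of the two closures by $\ell-1$ band moves, each between strands of one color. By Lemma \ref{band}, the function $\upsilon_{\widehat{\alpha\beta}}-\upsilon_{\widehat\alpha}-\upsilon_{\widehat\beta}$ is within $3\ell$ of an affine function. Subtracting multilinear interpolants removes the affine function and at most doubles the error. Thus
\[
\big|\Upsilon_{\widehat{\alpha\beta}}-\Upsilon_{\widehat\alpha}-\Upsilon_{\widehat\beta}\big|\le6\ell .
\]
By the usual homogenization of a quasimorphism, $\Upsilon_{\widehat{\beta^n}}/n$ converges uniformly to a function $\overline\Upsilon_\beta$, and $|\Upsilon_{\widehat{\beta^n}}-n\overline\Upsilon_\beta|\le6\ell$. The closures have bridge number at most $\ell$. The result follows from Theorem \ref{main} and Lemma \ref{close}.
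\end{proof}

\noindent{\bf Example 1.} The torus knot $T(2,2n+1)$ has bridge number $2$, and its Upsilon function is $-nt$ on $[0,1]$. By Corollary \ref{splice}, its splice with itself has correction term $-n+O(1)$. The Casson invariant of a splice of knots in $S^3$ is always zero, so it gives no sign of this growth.

The growth can also occur when $\tau=0$. Let $K=T(2,7)\#-T(3,4)$, one of the examples of \cite{Krc}. Its Upsilon function is zero on $[0,\frac23]$ and equals $2-3t$ on $[\frac23,1]$. The sum $nK$ of $n$ copies has bridge type at most $3$, and $\min\Upsilon_{nK}=-n$. Hence
\[
d(Y(nK,nK))=-n+O(1).
\]

\noindent{\bf Example 2.} The error in Theorem \ref{main} must grow at least linearly in $b$. Let $T=T(2k,2k+1)$ and $K=T\#-T$. Then $K$ has bridge type at most $2k$, and $\Upsilon_K=0$. For a positive framing the function $f=w$ is convex, so $\HH(f)\cong\F[U]$.

The staircase of $T$ has steps $1,2k-1,2,2k-2,\dots,2k-1,1$. Let $y$ be its middle generator, whose two outgoing arrows have length $k$, and let $x$ be the target of one of them. In the complex of $K$, the generator $x\otimes y^*$ is a cycle of odd degree. Every arrow into it is horizontal or vertical, of length at least $k$. Let $s$ be its Alexander grading, so that it lies at the corner of the subcomplex $C\{i\le0,\ j\le s\}$. This subcomplex computes $HF^-$ of a large surgery in one spin$^c$ structure. In it, no arrow reaches $U^{k-1}(x\otimes y^*)$. The class of $x\otimes y^*$ is therefore torsion, having odd degree, and is not annihilated by $U^{k-1}$. So the two modules in Theorem \ref{main} are not $(k-1)$-close.

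\medskip
We do not know the best dependence on the number of components. For plumbing trees, Zemke's theorem has no error at all. It would be interesting to know whether, for a suitable refinement of $\Upsilon_L$, the error can be bounded in terms of the bridge type alone.

\end{document}
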